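\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\F}{\mathbb{F}}
\newcommand{\oC}{\overline{C}}
\theoremstyle{remark}
\newtheorem{lemma}{\indent Lemma}
\newtheorem{theorem}{\indent Theorem}

\begin{document}

\title{The Differential Uniformity of a Class of Binomials:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\eta$ denote the quadratic character of a finite field $\F_q$, where $q\equiv 3\pmod 4$. Mesnager and Wu found the differential uniformity of $F_{2,u}(x)=x^2\big(1+u\eta(x)\big)$ for all $u\in\F_q^*$ and all sufficiently large $q$. In this paper, we give a short proof of their classification. The general upper bounds come from two product identities, and the lower bounds from one counting lemma for polynomials in a single variable. No computer program is needed. For generic $u$, the hypothesis $q\ge 27535^2$ is relaxed to $q\ge 3588^2$. For $u=\pm\frac13$, we recover the sharp ranges of $q$, the small fields being settled by two tables that can be checked by hand.
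\end{abstract}

\begin{IEEEkeywords}
APN functions, binomials, character sums, conics, differential uniformity, Weil bound
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{L}{et} $q$ be a power of a prime $p$, and let $f$ map the finite field $\F_q$ to itself. Put
$$\delta_f(a,b)=\#\{x\in\F_q:\ f(x+a)-f(x)=b\},\qquad
\delta_f=\max_{a\in\F_q^*,\ b\in\F_q}\delta_f(a,b).$$
The number $\delta_f$ is Nyberg's differential uniformity \cite{Ny}. The smaller it is, the better an S-box built from $f$ withstands differential cryptanalysis. One calls $f$ perfect nonlinear (PN) when $\delta_f=1$, and almost perfect nonlinear (APN) when $\delta_f=2$.

In all that follows, $q\equiv3\pmod4$ and $\eta$ is the quadratic character of $\F_q$, with $\eta(0)=0$. Interest in the binomials
$$F_{r,u}(x)=x^r\big(1+u\eta(x)\big),\qquad u\in\F_q^*,$$
goes back to Ness and Helleseth \cite{NH}, who found APN functions among them for $p=3$ and $r=q-2$. For $r=2$ and $u\ne\pm1$, Budaghyan and Pal \cite{BP} obtained the bound $\delta_{F_{2,u}}\le5$ and conjectured that the family has infinitely many APN members. Mesnager and Wu \cite{MW} refuted this by finding the exact value. Write $\mathcal U=\{0,\pm1\}$ if $p=3$, and $\mathcal U=\{0,\pm1,\pm\frac13\}$ otherwise. Their main result is
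\begin{equation}\label{main}
\delta_{F_{2,u}}=\begin{cases}
5 & \text{if } u\notin\mathcal U,\ \eta(1-u^2)=-1,\ q\ge q_0,\\
4 & \text{if } u\notin\mathcal U,\ \eta(1-u^2)=1,\ q\ge q_0,\\
3 & \text{if } u=\pm\frac13,\ q\equiv7\pmod 8,\ q>7,\\
4 & \text{if } p\ne3,\ u=\pm\frac13,\ q\equiv3\pmod 8,\ q>43,\\
\frac{q+1}{4} & \text{if } u=\pm1,\ q>7,
\end{cases}
\end{equation}
with $q_0=27535^2$. For the first two lines, they sort $2^{10}$ character sums in two variables into types, prove that the resulting plane curves are absolutely irreducible, and add up the error terms by a program. The fourth line takes a second analysis of this kind and a computer search over $q<1681^2$.

Bartoli and St\u anic\u a \cite{BS} later disproved the conjecture independently, using a tower of Kummer extensions. Their argument produces three solutions of a differential equation, so it does not give the exact values in (\ref{main}). The case $u=\pm1$ has been studied further by Yan and Ren \cite{YR}, and extended to wider families by Koo et al.\ \cite{K1,K2}. We know of no other proof of the first four lines of (\ref{main}).

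In this paper, we prove all of (\ref{main}), with $q_0=3588^2$. Apart from elementary facts, we quote only the Hasse--Weil bound for the curves $w^2=g(T)$. There are two main simplifications. First, we normalize the function and count $0$ as both a square and a non-square. The general upper bounds then follow from two identities, with no exceptional values of $b$ and no cases according to $\eta(u)$. Second, we express the lower bound through eight linear forms on a conic, and we parametrize the conic. This yields nine polynomials of degree at most two with squarefree product, so that all the character sums are estimated at once and no irreducibility test arises.

Several ingredients are not new. The division into four cases is common to \cite{MW} and \cite{BS}. The use of products of roots, the conic, and the sign pattern (\ref{pattern}) appear in \cite{MW} in other coordinates. Lemma \ref{count} is a standard use of the Weil bound (compare \cite[Chapter 5]{LN}). The separate results of \cite{MW} on the differential spectra and boomerang uniformity of $F_{2,\pm1}$ are not treated here.

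The plan is as follows. Section \ref{s2} contains the counting lemma and the normalization. In Section \ref{s3}, we solve the differential equation and derive the upper bounds. Sections \ref{s4}, \ref{s5} and \ref{s6} deal with $u\notin\mathcal U$, $u=\pm\frac13$ and $u=\pm1$, respectively, and Section \ref{s7} concludes. The small fields left over in Section \ref{s5} are listed in the appendix.

\section{Preliminaries}\label{s2}

We write $C_0=\eta^{-1}(1)$, $C_1=\eta^{-1}(-1)$ and $\oC_i=C_i\cup\{0\}$. Thus $-1\in C_1$ and $\oC_0\cap\oC_1=\{0\}$. Recall that $2\in C_0$ exactly when $q\equiv7\pmod8$. A condition containing $\pm$ is required to hold for both signs.

\begin{theorem}[Hasse--Weil, see {\cite[Theorem 5.2.3]{St}}]\label{weil}
If $g\in\F_q[T]$ is squarefree of degree $d\ge1$, then
$$\Big|\sum_{T\in\F_q}\eta\big(g(T)\big)\Big|\le 2\Big\lfloor\frac{d-1}{2}\Big\rfloor\sqrt q+1.$$
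\end{theorem}

Indeed, the smooth model of $w^2=g(T)$ has genus $\lfloor\frac{d-1}2\rfloor$. It has $q+\sum_T\eta(g(T))$ affine rational points, and at most two rational points at infinity.

All our estimates come from the next lemma.

\begin{lemma}\label{count}
Let $g_1,\dots,g_k\in\F_q[T]$ be non-constant polynomials whose product is squarefree of degree $d$. Let $N$ be the number of $T\in\F_q$ with $g_1(T),\dots,g_k(T)\in C_0$. Then
$$2^kN>q-W\sqrt q-2^{k-1}(d+2),\qquad W=\sum_{I}2\Big\lfloor\frac{d_I-1}{2}\Big\rfloor,$$
where $I$ runs over the non-empty subsets of $\{1,\dots,k\}$ and $d_I=\sum_{i\in I}\deg g_i$. If every $g_i$ has degree at most $2$, then $W\le(k-2)2^k+2$.
\end{lemma}

\begin{proof}
Put $S=\sum_{T\in\F_q}\prod_{i}\big(1+\eta(g_i(T))\big)$. Each $T$ counted by $N$ contributes $2^k$, each root of $g_1\cdots g_k$ contributes at most $2^{k-1}$, and all other terms vanish. Hence $S\le2^kN+2^{k-1}d$. Expanding the product and applying Theorem \ref{weil} gives $S\ge q-W\sqrt q-(2^k-1)$, and the first assertion follows. For the second, $W\le\sum_I(2\#I-2)=k2^k-2(2^k-1)$.
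\end{proof}

Since $F_{2,-u}(x)=F_{2,u}(-x)$, the parameters $u$ and $-u$ give the same differential uniformity. We may therefore assume $u\ne0,-1$ and put
$$t=\frac{2(1-u)}{1+u},\qquad
f(x)=\frac{2}{1+u}F_{2,u}(x)=\begin{cases}2x^2&\text{if }x\in\oC_0,\\ tx^2&\text{if }x\in\oC_1.\end{cases}$$
Then $\delta_f=\delta_{F_{2,u}}$, $t\ne\pm2$ and $\eta(2t)=\eta(1-u^2)$. Moreover, $t=0$, $t=1$ and $t=4$ are equivalent to $u=1$, $3u=1$ and $3u=-1$, respectively.

\begin{lemma}\label{scale}
Neither $\max_b\delta_f(a,b)$ nor $\delta_f(a,0)$ depends on $a\in\F_q^*$.
\end{lemma}

\begin{proof}
For $\lambda\in C_0$ we have $f(\lambda x)=\lambda^2f(x)$, so $\delta_f(\lambda a,\lambda^2b)=\delta_f(a,b)$. Also $\delta_f(-a,-b)=\delta_f(a,b)$, and $\F_q^*=C_0\cup(-C_0)$.
\end{proof}

\section{The Differential Properties of $F_{2,u}$ for $u\ne0,\pm1$}\label{s3}

Here $t\ne0$. By Lemma \ref{scale}, we are free to fix $a=2-t$. We study the equation
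\begin{equation}\label{diff}
f(x+a)-f(x)=b
\end{equation}
in terms of $Y=2t+\frac ba$ and $Z=2t-\frac ba$. Choosing $b$ is the same as choosing a pair $(Y,Z)$ with
$$Y+Z=4t.$$
Let $A_{ij}$ be the set of solutions with $x\in\oC_i$ and $x+a\in\oC_j$. These four sets cover all solutions, and they can overlap only at $0$ and $-a$.

\noindent\textbf{Case 1.} For $A_{00}$, equation (\ref{diff}) reads $2(x+a)^2-2x^2=b$, that is, $4x+4=Y$. Thus
$$x=\frac{Y-4}{4},\qquad x+a=\frac{4-Z}{4}.$$
\noindent\textbf{Case 2.} For $A_{10}$, it reads $2(x+a)^2-tx^2=b$, that is, $(x+2)^2=Y$. Thus
$$x=y-2,\qquad x+a=y-t,\qquad\text{where } y^2=Y.$$
\noindent\textbf{Case 3.} For $A_{11}$, it reads $t(x+a)^2-tx^2=b$, that is, $t^2-2tx=Z$. Thus
$$x=\frac{t^2-Z}{2t},\qquad x+a=\frac{Y-t^2}{2t}.$$
\noindent\textbf{Case 4.} For $A_{01}$, it reads $t(x+a)^2-2x^2=b$, that is, $(x-t)^2=Z$. Thus
$$x=t+z,\qquad x+a=2+z,\qquad\text{where } z^2=Z.$$
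In each case, the displayed $x$ belongs to $A_{ij}$ if and only if $x\in\oC_i$ and $x+a\in\oC_j$. In particular, $\#A_{00},\#A_{11}\le1$ and $\#A_{10},\#A_{01}\le2$.

\begin{lemma}\label{upper}
We have $\#(A_{00}\cup A_{10})\le2$, and hence $\delta_f\le5$. If $\eta(2t)=1$, then also $\#(A_{11}\cup A_{01})\le2$, and hence $\delta_f\le4$.
\end{lemma}

\begin{proof}
Suppose that $x_0\in A_{00}$ and $x_1,x_2\in A_{10}$ are distinct. Cases 1 and 2 give
$$x_1x_2=4-Y=-4x_0.$$
The left side lies in $\oC_0$ and the right side in $\oC_1$, so both vanish. Then $x_0=0\in\{x_1,x_2\}$, a contradiction. For distinct $x_0\in A_{11}$ and $x_1,x_2\in A_{01}$, Cases 3 and 4 give
$$x_1x_2=t^2-Z=2tx_0,$$
and the same contradiction results when $\eta(2t)=1$.
\end{proof}

\section{The Differential Uniformity of $F_{2,u}$ for $u\notin\mathcal U$}\label{s4}

In this section $t\notin\{0,\pm2,1,4\}$. We show that both bounds of Lemma \ref{upper} are attained.

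\begin{theorem}\label{generic}
Let $q\ge3588^2$ and $u\in\F_q\setminus\mathcal U$. Then $\delta_{F_{2,u}}=5$ if $\eta(1-u^2)=-1$, and $\delta_{F_{2,u}}=4$ if $\eta(1-u^2)=1$.
\end{theorem}

\begin{proof}
It suffices to find $y,z\in\F_q$ with $y^2+z^2=4t$, $z\ne0$ and
\begin{equation}\label{pattern}
t\pm z,\ y\pm t\in C_0,\qquad 2\pm z,\ y\pm2\in C_1.
\end{equation}
Indeed, take $(Y,Z)=(y^2,z^2)$. Multiplying the conditions in pairs shows that $t^2-Z$, $Y-t^2$, $4-Z$ and $Y-4$ lie in $C_0$. So Cases 1 and 2 each give a solution, Case 4 gives two, and Case 3 gives a fifth if $\eta(2t)=-1$. These solutions are distinct, because none of them is $0$ or $-a$. Lemma \ref{upper} then gives the theorem.

The sets $\oC_0$ and $4t-\oC_0$ both have $\frac{q+1}2$ elements, so $4t=y_0^2+z_0^2$ for some $y_0,z_0\in\F_q$. With $h=T^2+1$, the rational functions
$$y=\frac{y_0(T^2-1)-2z_0T}{h},\qquad z=\frac{z_0(T^2-1)+2y_0T}{h}$$
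satisfy $y^2+z^2=4t$. Conditions (\ref{pattern}) hold at every $T\in\F_q$ where the nine polynomials
\begin{equation}\label{nine}
h,\qquad (t\pm z)h,\qquad (y\pm t)h,\qquad -(2\pm z)h,\qquad -(y\pm2)h
\end{equation}
take values in $C_0$. Up to sign, these are $h$ and
$$P_r=(y-r)h=(y_0-r)T^2-2z_0T-(y_0+r),$$
$$Q_r=(z-r)h=(z_0-r)T^2+2y_0T-(z_0+r),$$
where $r$ runs over the four distinct elements $\pm2,\pm t$.

We claim that their product is squarefree. Both $P_r$ and $Q_r$ have discriminant $4(4t-r^2)$, which is non-zero since $t\ne0,1,4$. So each is non-constant and squarefree, even if its coefficient of $T^2$ vanishes. At a root $i$ of $h$ we have $P_r(i)=-2(y_0+iz_0)$ and $Q_r(i)=2i(y_0+iz_0)$, and these are non-zero since $y_0^2+z_0^2\ne0$. Hence $y=r$ at each root of $P_r$, and $z=s$ at each root of $Q_s$. A root can therefore be shared only by some $P_r$ and some $Q_s$, and then $r^2+s^2=4t$. But $r^2+s^2-4t$ is one of $4(2-t)$, $2t(t-2)$ and $(t-2)^2$, none of which is zero. This proves the claim.

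Now Lemma \ref{count} applies to (\ref{nine}), with $k=9$, $d\le18$ and $W\le3586$. It gives
$$512N>q-3586\sqrt q-5120\ge2\cdot3588-5120>1024.$$
Thus $N>2$. Since $z$ vanishes for at most two values of $T$, the required point exists.
\end{proof}

\section{The Differential Uniformity of $F_{2,\pm\frac13}$}\label{s5}

Let $p\ne3$. We may take $u=\frac13$, so that $t=a=1$ and $Y+Z=4$. The pairs $(x,x+1)$ of Section \ref{s3} become
$$A_{00}:\Big(-\frac Z4,\frac Y4\Big),\qquad A_{10}:(y-2,\,y-1),\qquad
A_{11}:\Big(\frac{Y-3}2,\frac{Y-1}2\Big),\qquad A_{01}:(1+z,\,2+z).$$
In place of \cite[Lemma 2]{MW}, we use a classical identity for Pythagorean triples:
\begin{equation}\label{pyth}
2(2\pm y)(2+z)=(2\pm y+z)^2\qquad\text{whenever } y^2+z^2=4.
\end{equation}

\begin{theorem}\label{seven}
If $q\equiv7\pmod8$ and $q>7$, then $\delta_{F_{2,\pm\frac13}}=3$.
\end{theorem}

\begin{proof}
Here $2\in C_0$. Suppose that (\ref{diff}) has at least four solutions. Then both unions in Lemma \ref{upper} have two elements, so there are $y-2\in A_{10}$ and $1+z\in A_{01}$. Hence $2(2-y)(2+z)\in\oC_1$, and (\ref{pyth}) forces $z=-2$ or $y=2$. The first contradicts $1+z\in\oC_0$. The second gives $z=0$, which contradicts $2+z\in\oC_1$. Thus $\delta_f\le3$.

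For the lower bound, suppose that $y\in\F_q$ satisfies
\begin{equation}\label{c7}
y-1,\quad -y-1,\quad 2-y,\quad 3-y^2\ \in C_0,
\end{equation}
and take $Y=y^2$. Then $y\ne0$, $y-2\in A_{10}$ and $\frac{Y-3}2\in A_{11}$. If $2+y\in C_0$, then $-y-2\in A_{10}$. Otherwise $2+y\in C_1$, as $y=-2$ violates the last condition in (\ref{c7}). Then $-Z=y^2-4\in C_0$ and $-\frac Z4\in A_{00}$. None of these solutions is $0$ or $-1$, so in both cases we have three distinct solutions.

The four polynomials in (\ref{c7}) have the roots $1,-1,2,\pm\sqrt3$, which are distinct since $p>3$. Seven of their subproducts have degree $3$ or $4$, and one has degree $5$, so $W=18$. Lemma \ref{count} gives $16N>q-18\sqrt q-56$, which is positive for $q\ge430$. For $7<q<430$, a suitable $y$ is given in the appendix.
\end{proof}

\begin{theorem}\label{three}
If $q\equiv3\pmod8$, $p\ne3$ and $q>43$, then $\delta_{F_{2,\pm\frac13}}=4$.
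\end{theorem}

\begin{proof}
Here $-2\in C_0$. Distinct elements $x_0\in A_{11}$ and $x_1,x_2\in A_{10}$ would satisfy
$$(x_1+1)(x_2+1)=1-Y=-2(x_0+1).$$
As in Lemma \ref{upper}, both sides would vanish, giving $x_0=-1\in\{x_1,x_2\}$. So $\#(A_{11}\cup A_{10})\le2$. If $\#A_{01}=2$, then $Z\in C_0$ and $A_{00}$ is empty. So $\#(A_{00}\cup A_{01})\le2$ as well, and $\delta_f\le4$.

For the lower bound, suppose that $T\in\F_q\setminus\{\pm1\}$ satisfies
\begin{equation}\label{c3}
g_1=-T^2-1,\quad g_2=T^2-3,\quad g_3=1-3T^2,\quad g_4=T^2-4T+1\ \in C_0.
\end{equation}
Put $y=\frac{4T}{1+T^2}$ and $z=\frac{2(1-T^2)}{1+T^2}$. Then $y^2+z^2=4$, $z\ne0$, and
$$-(2+z)=\frac4{g_1},\qquad 1+z=\frac{g_2}{g_1},\qquad 1-z=\frac{g_3}{g_1},\qquad y-1=\frac{g_4}{g_1}$$
all lie in $C_0$. In particular $y\ne0$, so $(2+z)(2-z)=y^2$ gives $2\pm z\in C_1$. By (\ref{pyth}) and $4-y^2=z^2\ne0$, we also have $2\pm y\in C_0$.

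Take $(Y,Z)=(y^2,z^2)$. Then $1\pm z\in A_{01}$ and $y-2\in A_{10}$ are three distinct solutions, none equal to $0$ or $-1$. If $y+1\in\oC_1$, then $-y-2\in A_{10}$ is a fourth. If $y+1\in C_0$, then $Y-1$ and $Y-3=1-z^2$ lie in $C_0$, and $\frac{Y-3}2\in A_{11}$ is a fourth.

The polynomials in (\ref{c3}) have discriminants $-4,12,12,12$. At their roots, the rational function $z$ takes the value $\infty$, $-1$, $1$ and $\pm\sqrt3$, respectively. As $p>3$, their product is therefore squarefree. Lemma \ref{count} gives $16N>q-34\sqrt q-80$, which exceeds $32$ for $q\ge1400$. Then $N>2$, so some $T\ne\pm1$ satisfies (\ref{c3}). For $43<q<1400$, a suitable $T$ is given in the appendix.
\end{proof}

\section{The Differential Uniformity of $F_{2,\pm1}$}\label{s6}

This case is elementary, and we include it for completeness. The argument for $b\ne0$ is the one in \cite{MW} and \cite{K2}.

\begin{theorem}\label{one}
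We have $\delta_{F_{2,\pm1}}=\frac{q+1}4$.
\end{theorem}

\begin{proof}
Take $u=1$, so that $t=0$. Then $f$ vanishes on $\oC_1$ and maps $C_0$ bijectively onto $2C_0$. Let $a,b\ne0$. At most one solution of (\ref{diff}) has $x,x+a\in C_0$. Any other satisfies $f(x+a)=b$ or $f(x)=-b$, and only one of $b,-b$ lies in $2C_0$. Hence $\delta_f(a,b)\le2$.

Two distinct elements have the same image under $f$ exactly when both lie in $\oC_1$. So $\sum_{a\ne0}\delta_f(a,0)=\frac{q+1}2\cdot\frac{q-1}2$, and Lemma \ref{scale} gives $\delta_f(a,0)=\frac{q+1}4$. This proves the theorem for $q\ge7$. Over $\F_3$, the function $F_{2,1}(x)=x^2+x$ is PN.
\end{proof}

\section{Conclusion}\label{s7}

Theorems \ref{generic}--\ref{one} establish every line of the classification (\ref{main}), with $q_0=3588^2$. In particular, no $F_{2,u}$ with $u\in\F_q^*$ is APN once $q\ge3588^2$. The proof also explains the exceptional parameters $\pm\frac13$: they are those for which some of the lines $y=r$, $z=r$ with $r\in\{\pm2,\pm t\}$ are tangent to the conic $y^2+z^2=4t$. We have not tried to optimize $q_0$, and the computations reported in \cite{MW} suggest that $4027$ would suffice.

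\appendix[The Small Fields in Theorems \ref{seven} and \ref{three}]

Each row below gives a rational parameter, four numbers, and primes modulo which all four numbers are non-zero squares. The entries can be checked by quadratic reciprocity. For example, $-5$, $-11$ and $-3$ are squares modulo $67$, because $67$ is a non-square modulo $5$ and a square modulo $11$ and $3$. In the two extension fields, we use the fact that an element is a square if and only if its norm to $\F_p$ is a square.

\medskip
\noindent 1) \emph{Conditions (\ref{c7}).} The prime powers $q\equiv7\pmod8$ with $7<q<430$ are $7^3$ and the following $19$ primes.

\begin{center}
\begin{tabular}{cll}
\toprule
$y$ & $y-1,\ -y-1,\ 2-y,\ 3-y^2$ & $q$\\
\midrule
$3/2$ & $1/2,\ -5/2,\ 1/2,\ 3/4$ & 23, 47, 167, 263, 383\\
$5$ & $4,\ -6,\ -3,\ -22$ & 31, 103, 199, 223, 367\\
$-6$ & $-7,\ 5,\ 8,\ -33$ & 71, 79, 151, 191\\
$4/3$ & $1/3,\ -7/3,\ 2/3,\ 11/9$ & 239, 359\\
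$9$ & $8,\ -10,\ -7,\ -78$ & 127\\
$23$ & $22,\ -24,\ -21,\ -526$ & 271\\
$6/5$ & $1/5,\ -11/5,\ 4/5,\ 39/25$ & 311\\
\bottomrule
\end{tabular}
\end{center}

For $q=7^3$, let $y$ be a root of $X^3+X^2+X+2$, which is irreducible over $\F_7$. The four elements in (\ref{c7}) have norms $2,1,2,2$, all squares modulo $7$.

\medskip
\noindent 2) \emph{Conditions (\ref{c3}).} The prime powers $q\equiv3\pmod8$ with $p\ne3$ and $43<q<1400$ are $11^3$ and the following $51$ primes. Here $n$ is the denominator of $T$.

\begin{center}
\begin{tabular}{cll}
\toprule
$T$ & $n^2g_1,\ n^2g_2,\ n^2g_3,\ n^2g_4$ & $q$\\
\midrule
$2$ & $-5,\ 1,\ -11,\ -3$ & 67, 163, 643, 883, 907, 1123\\
$3$ & $-10,\ 6,\ -26,\ -2$ & 139, 211, 571, 859, 1171, 1291\\
$4$ & $-17,\ 13,\ -47,\ 1$ & 131, 283, 347, 1187\\
$-3/2$ & $-13,\ -3,\ -23,\ 37$ & 307, 691, 739, 811\\
$5/3$ & $-34,\ -2,\ -66,\ -26$ & 491, 563, 659, 1283\\
$-5/3$ & $-34,\ -2,\ -66,\ 94$ & 83, 331, 1019\\
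$-5/4$ & $-41,\ -23,\ -59,\ 121$ & 499, 547, 1051\\
$-9$ & $-82,\ 78,\ -242,\ 118$ & 523, 947, 1307\\
$5/2$ & $-29,\ 13,\ -71,\ -11$ & 251, 971\\
$7/4$ & $-65,\ 1,\ -131,\ -47$ & 379, 1259\\
$-2$ & $-5,\ 1,\ -11,\ 13$ & 443, 467\\
$9$ & $-82,\ 78,\ -242,\ 46$ & 59\\
$7/5$ & $-74,\ -26,\ -122,\ -66$ & 107\\
$14$ & $-197,\ 193,\ -587,\ 141$ & 179\\
$-13$ & $-170,\ 166,\ -506,\ 222$ & 227\\
$7/3$ & $-58,\ 22,\ -138,\ -26$ & 419\\
$7$ & $-50,\ 46,\ -146,\ 22$ & 587\\
$9/5$ & $-106,\ 6,\ -218,\ -74$ & 619\\
$11/3$ & $-130,\ 94,\ -354,\ -2$ & 683\\
$7/2$ & $-53,\ 37,\ -143,\ -3$ & 787\\
$17$ & $-290,\ 286,\ -866,\ 222$ & 827\\
$-7/6$ & $-85,\ -59,\ -111,\ 253$ & 1091\\
$-7/2$ & $-53,\ 37,\ -143,\ 109$ & 1163\\
\bottomrule
\end{tabular}
\end{center}

For $q=11^3$, let $T$ be a root of $X^3-3X+1$, which is irreducible over $\F_{11}$. The four elements in (\ref{c3}) have norms $5,1,4,9$, all squares modulo $11$.

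\end{document}
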